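\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\MST}{MST}

\title{Constant-Round Euclidean Minimum Spanning Tree\\ at the Cost of Nearest Neighbor Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

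\begin{document}
\maketitle

\begin{abstract}
We consider the problem of approximating the minimum spanning tree (MST) of $n$ points in $\R^d$ in the Massively Parallel Computation (MPC) model, with $n^{\delta}$ words per machine for an arbitrary constant $\delta>0$.

Jayaram, Mirrokni, Narayanan, and Zhong [SODA '24] obtained a constant approximation in $\tilde O(\log\log n)$ rounds. Oh and Shin recently made the number of rounds constant, with approximation ratio $O(1/\sigma^4)$ for total space $O(nd+n^{1+\sigma})$.

We show that for every constant $c>1$, a $c$-approximate MST can be computed in $O(1)$ rounds and total space $O(nd+n^{1+1/(2c^2-1)})$. This is the exponent of optimal data-dependent hashing, and it lowers the ratio from $O(1/\sigma^4)$ to $\sqrt{(1+\sigma)/(2\sigma)}$. With near-linear total space, and still in $O(1)$ rounds, we obtain the ratio $O(\sqrt{\log n/\log\log n})$. The first result comes from a deterministic reduction of MST to approximate nearest neighbor search that works in every metric space. For explicitly given metrics, it yields a deterministic $(1+\eps)$-approximation in $O(\log(1/\eps))$ rounds and space linear in the input. All results extend to the Traveling Salesman Problem with twice the ratio.
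\end{abstract}

\section{Introduction}

In the Euclidean minimum spanning tree (MST) problem we are given a set $X\subset\R^d$ of $n$ points, and we must connect them by a tree of least total length. In high dimension, fast sequential algorithms for this problem rely on approximate nearest neighbor search \cite{HIM12}. For approximation ratio $c$, locality-sensitive hashing answers $n$ nearest neighbor queries in time about $n^{1+1/c^2}$ \cite{AI06}. Data-dependent hashing improves this to about $n^{1+1/(2c^2-1)}$ \cite{AR15}, which is optimal for that class of methods \cite{AR16}.

Spanning trees are used to cluster collections of vectors that are too large for one machine, so the problem has been studied at length in the Massively Parallel Computation (MPC) model. In constant dimension, a $(1+\eps)$-approximation takes $O(1)$ rounds \cite{ANOY14}. In high dimension, tree embeddings also take $O(1)$ rounds, but they give only a logarithmic ratio \cite{CJLW22,GJK25}.

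Jayaram, Mirrokni, Narayanan, and Zhong \cite{JMNZ24} gave an $O(1)$-approximation in $O(\log\log n\cdot\log\log\log n)$ rounds and total space $O(nd+n^{1+\sigma})$, for any constant $\sigma>0$. For metrics given by all pairwise distances, Azarmehr et al.\ \cite{ABJ25} gave a $(1+\eps)$-approximation in $O(\log(1/\eps)+\log\log n)$ rounds and $\tilde O(n^2)$ total space. Very recently, Oh and Shin \cite{OS26} removed the dependence on $n$ from both round bounds. Their Euclidean algorithm has ratio $O(1/\sigma^4)$ and takes $O(1/\sigma^2)$ rounds, with local space $(nd)^\sigma$ and total space $O(nd+n^{1+\sigma})$. All of these algorithms are randomized.

Constant-round algorithms thus remain well behind sequential ones. Ratios close to $1$ have required quadratic total space. At the other end, both the ratio and the number of rounds of \cite{OS26} grow as the total space approaches linear. This leads to the following question.

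\begin{quote}
\begin{center}
\emph{Can a constant-round MPC algorithm for Euclidean MST match, in total space, the trade-off that hashing achieves for nearest neighbor search?}
\end{center}
\end{quote}

We show that it can. In all our results each machine has $O(n^\delta)$ words, and $\delta\in(0,1)$ and $\gamma>0$ are arbitrary constants.

\begin{theorem}[see Section~\ref{sec:ann}]\label{thm:main}
Let $X\subset\R^d$ be a set of $n$ points. The following can be computed in the MPC model with high probability.
\begin{enumerate}
\item For every constant $c>1$, a $c$-approximate MST, in $O(1)$ rounds and total space
\[O\Big(nd+n^{1+\frac{1-\delta}{2c^2-1}+\gamma}\Big).\]
\item For $n^{-\beta}\le\eps\le 1/2$, where $\beta=\beta(\delta,\gamma)>0$, a $(1+\eps)$-approximate MST, in $O(\log(1/\eps))$ rounds and total space $O(nd+n^{2-\delta+\gamma})$.
\end{enumerate}
\end{theorem}

For small $\gamma$ the first bound is $O(nd+n^{1+1/(2c^2-1)})$. For example, a $2$-approximation needs total space $O(nd+n^{8/7})$, however small $\delta$ is. With the total space of \cite{JMNZ24,OS26}, the ratio is $\sqrt{(1+\sigma)/(2\sigma)}$ for $\sigma\in(0,1)$. The number of rounds in the second part is optimal under the \textsc{1-Cycle vs.\ 2-Cycle} conjecture (Remark~\ref{rem:lb}).

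Our second theorem continues the trade-off to near-linear space. The number of rounds does not depend on $c$.

\begin{theorem}[see Section~\ref{sec:linear}]\label{thm:linear}
For every $1\le c\le\sqrt{\log n}$, an $O(c)$-approximate MST of $n$ points in $\R^d$ can be computed with high probability in $O(1)$ rounds and total space $O(nd)+n^{1+1/c^2}\polylog n$. In particular, total space $O(nd)+n\polylog n$ suffices for the ratio $O(\sqrt{\log n/\log\log n})$.
\end{theorem}

To our knowledge, no ratio $o(\log n)$ was known with constant rounds and near-linear space. We do not know whether a constant ratio is possible in that regime, and we prove no lower bound on total space.

Theorem~\ref{thm:main} rests on a reduction that uses only the triangle inequality. A \emph{$c$-nearest neighbor routine} for a metric space $X$ receives a nonempty set $Y\subseteq X$. For every $x\in X$ it returns a point $y\in Y$ with $\dist(x,y)\le c\cdot\dist(x,Y)$, together with $\dist(x,y)$.

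\begin{theorem}[see Section~\ref{sec:impl}]\label{thm:reduction}
Let $c\ge1$ and $0<\eps\le1/2$. Suppose that an $n$-point metric space has a $c$-nearest neighbor routine with $R$ rounds and total space $M\ge n$. Then a deterministic algorithm that calls this routine computes a $(c+\eps)$-approximate MST in $O(R+\log(c/\eps))$ rounds and total space $O(n^\gamma M)$.

If all pairwise distances are given, a $(1+\eps)$-approximate MST can be computed deterministically in $O(\log(1/\eps))$ rounds and total space $O(n^2)$.
\end{theorem}

The last statement derandomizes the general-metric result of \cite{OS26} and removes the logarithmic factors from its space bound.

\medskip\noindent\textbf{Euclidean TSP.} Our algorithms can also output an Euler tour of their tree. Hence each of the three theorems holds for the Traveling Salesman Problem (TSP) with twice the ratio (Corollary~\ref{cor:tsp}).

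\subsection{Preliminaries}

\noindent\textbf{MPC Model.} The input is spread over machines that each hold $s=\Theta(n^\delta)$ words. In a round, a machine computes freely on its data and then sends and receives $O(s)$ words. The total space is the combined memory of all machines. A word holds an identifier or a real number, such as a coordinate, a distance, or a random sample. We assume $d\le\poly(n)$. For larger $d$, the results hold with local space $(nd)^\delta$ as in \cite{JMNZ24}, since only the dimension reduction is affected.

\medskip\noindent\textbf{Basic Notation.} We treat $n$ as a sufficiently large upper bound on $|X|$. ``With high probability'' (w.h.p.) means with probability $1-n^{-C}$ for any prescribed constant $C$. Hidden constants may depend on $\delta$, $\gamma$ and $C$, and in the first part of Theorem~\ref{thm:main} also on $c$. We write $w(F)$ for the length of a forest $F$, and $W=\MST(X)$ for the optimal length. For $\emptyset\ne P\subsetneq X$, let $\sep(P)=\dist(P,X\setminus P)$.

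\subsection{Technical Overview}

\paragraph{Phases.} A phase of our algorithm has the same outline as one of Oh and Shin \cite{OS26}. Each current component gets a radius within which its surroundings fit on a machine. Good edges are found locally, and the resulting forest is cut using random labels so that its pieces can be identified. The radii of the pieces sum to $O(W)$, and a few merging steps make this sum small. Each piece is then attached to a nearby member of a sparse sample. A phase divides the number of components by $n^{\Omega(1)}$.

\paragraph{Short trees in place of balls.} In \cite{OS26}, machines run Prim's algorithm inside metric balls, and the cutting step uses the fact that the radii vary slowly. We give a local step that needs neither property. We contract small components of Kruskal's algorithm and let each point to its nearest neighbor. We then cut a pointer whenever the minimum hash value in a sliding window changes. The radii may be arbitrary, and a machine only has to see sets that are spanned by a \emph{short tree}. The hash function comes from a family that is small enough to search exhaustively. We also charge all approximate nearest neighbor edges to the optimum at once, so the factor $c$ is paid only once over all phases.

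\paragraph{Nearest neighbors.} For Theorem~\ref{thm:main} we give a constant-depth, batched form of the recursion of Andoni and Razenshteyn \cite{AR15}, using Gaussian filters as in \cite{ALRW17}. Since all queries are known in advance, it is enough to control the number of surviving pairs. Dense caps can then be found by sampling queries. As in the similarity joins of Hu, Tao, and Yi \cite{HTY17}, we hash only until the rest can be done by local brute force. This gives the factor $1-\delta$ in the exponent.

\paragraph{Near-linear space.} For Theorem~\ref{thm:linear} we cannot give each point its own neighborhood of size $n^{\Omega(1)}$. We show that a Gaussian hash with buckets of diameter $O(ct)$ captures an entire tree of length $t$ with probability about $n^{-1/c^2}$. Up to the constant in the diameter, this is the usual guarantee for a single pair. Hash buckets can therefore serve as shared neighborhoods for the local step.

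\subsection{Other Related Work}

The cost of a Euclidean MST can be estimated in constant rounds without finding a tree \cite{CCJ23}. Sparse Euclidean spanners \cite{HIS13} reduce the problem to MST in a sparse graph, for which the known fully scalable algorithms take $O(\log n)$ rounds. Doubling metrics are treated in \cite{ANOY14,BFO26,OS26}. We credit the standard tools that we use where they appear.

\section{Description of the Algorithm in the Offline Setting}\label{sec:offline}

In this section and the next, $X$ is any metric space. Let $k=\lceil n^\eta\rceil$, where $\eta>0$ is a sufficiently small constant depending on $\delta$ and $\gamma$.

The algorithm grows a forest $F$ on $X$, starting with no edges. The components of $F$ at the start of a phase are the \emph{nodes} of that phase, and $N$ is their number. Each node has a \emph{representative} point. We identify a set $P$ of nodes with the union of its points, except that $|P|$ counts nodes.

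A phase receives a radius $r(v)>0$ for each node $v$ and a simple graph $H$ on the nodes. Each edge of $H$ is a pair of points in different nodes, and its length is their distance. We order pairs of points by length and break ties by identifiers. Let $\lambda(P)$ be the length of the first edge of $H$ leaving $P$, or $\infty$ if there is none. Let $r(P)=\min_{v\in P}r(v)$.

\begin{definition}\label{def:valid}
Let $N>k$. The pair $(H,r)$ is \emph{$c$-valid} if $\min\{\lambda(P),r(P)\}\le c\cdot\sep(P)$ whenever $1\le|P|\le k$. It is \emph{strongly $c$-valid} if the following hold.
\begin{enumerate}
\item $\lambda(P)\le c\cdot\sep(P)$ for every nonempty proper set $P$ of at most $k$ nodes.
\item Each node $v$ comes with a set $B(v)\ni v$ of exactly $k$ nodes. From the representative of $v$, the representatives in $B(v)$ are at distance at most $c\cdot r(v)$, and all other representatives are at distance at least $r(v)$.
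\end{enumerate}
\end{definition}

While $N>k$ we run phases consisting of the three parts below. Parts 1 and 2 need a $c$-valid pair, and Part 3 needs a strongly $c$-valid pair. When $N\le k$, we finish by running Kruskal's algorithm on a graph $H$ that satisfies condition 1.

\paragraph{Hash functions.} Let $p\in[k^4,2k^4]$ be prime. For an integer $0\le a<n^2$, let $\chi_a$ be the polynomial over $\F_p$ whose coefficients are the base-$p$ digits of $a$. These polynomials are distinct and have degree $O(1)$. The family $\cH$ consists of the $p^6$ maps $h(a)=g(\chi_a(z))$, where $z\in\F_p$ and $g$ is a polynomial of degree at most $4$. We regard $h(a)$ as an integer in $[0,p)$, and break ties between hash values by $a$.

\paragraph{Part 1: Forming cores.} A \emph{Kruskal set} is a set of nodes that is a component at some moment when Kruskal's algorithm runs on $H$. Singletons are included. For such a set $K$, let $m(K)$ be the length of its tree, counting both the Kruskal edges and the edges of $F$ inside its nodes. Call $K$ \emph{small} if $|K|\le k$ and $m(K)<r(K)$.

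The \emph{cores} are the maximal sets among the singletons and the small Kruskal sets. Since Kruskal sets form a laminar family, the cores partition the nodes. Add the Kruskal edges inside each core to $F$.

\paragraph{Part 2: Linking and cutting.} For a core $P$ let $\ell(P)=m(P)+\lambda(P)$, and put
\[\Lambda=\sum_{\text{cores }P}\min\{\ell(P),r(P)\}.\]
If $\ell(P)\ge r(P)$, make $P$ a \emph{root}. Otherwise $P$ points to the core $f(P)$ at the other end of its first leaving edge. Edges never increase in order along pointers, so every cycle consists of two cores $P,Q$ that use the same edge. In each cycle, turn the core of smaller radius into a root, breaking ties by identifier. \emph{Mark} this root if $|P\cup Q|>k$. The pointers now form a rooted forest.

Give each root $k$ \emph{tokens}, and give every other core
\[a(P)=\lceil k\,\ell(P)/r(P)\rceil\in\{1,\dots,k\}\]
tokens. Tokens have distinct identifiers below $n^2$. The \emph{window} $U(P)$ consists of the first $k$ tokens of the sequence $P,f(P),f(f(P)),\dots$, where the tokens of each core are listed in a fixed order.

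A function $h\in\cH$ \emph{cuts} a non-root $P$ if the $h$-minimal tokens of $U(P)$ and $U(f(P))$ differ. For a large absolute constant $C_0$, call $h$ \emph{good} if it cuts at most $C_0N/k$ cores with $a(P)=1$, and the other cores that it cuts have total radius at most $C_0\Lambda$.

Choose a good $h$, and mark the cut cores with $a(P)=1$. Add to $F$ the pointer edge of every core that is neither a root nor cut.

\paragraph{Part 3: Leader compression and attachment.} Choose the $h\in\cH$ that minimizes the size of
\[S=\Big\{v:\ h(v)<p/\sqrt k\ \text{ or }\ \min_{u\in B(v)}h(u)\ge p/\sqrt k\Big\}.\]
The nodes in $S$ are \emph{landmarks}. Every $B(v)$ contains one. A component of $F$ is \emph{settled} if it contains a landmark, a marked core, or more than $k$ nodes. Let $\Phi$ be the sum of $r(P)$ over the unsettled components $P$.

Repeat the following form of leader compression (see \cite{JMNZ24}) $O(\log(c/\eps))$ times. Each unsettled component $P$ finds its first leaving edge in $H$, which ends in some component $Q$. Say that $P$ \emph{moves} under $h$ if $h(P)<p/2\le h(Q)$, where $h$ is applied to component identifiers. Choose the $h\in\cH$ that maximizes the total radius of the moving components, and add their edges to $F$.

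Finally, in each unsettled component take a node $v$ of least radius. Join its representative to that of a landmark in $B(v)$. We call these the \emph{attachment edges}.

\section{Analysis of the Offline Algorithm}\label{sec:analysis}

\subsection{Greedy Edges and Hash Functions}

Suppose a forest is built one edge at a time. An edge is \emph{$c$-greedy} if its length is at most $c\cdot\sep(P)$ for one of the two components $P$ that it joins when it is inserted. The second part of the next lemma is the usual analysis of an approximate Bor\r{u}vka algorithm, in a form that allows arbitrary other edges in between.

\begin{lemma}\label{lem:greedy}
\begin{enumerate}
\item For every partition of $X$ into at least two parts $P$, we have $\sum_P\sep(P)\le2W$.
\item The $c$-greedy edges of a forest have total length at most $cW$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some MST edge leaves each part, and each edge leaves at most two parts. This proves the first claim.

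For the second, give every component a leader point. When a greedy edge with witness $P$ is inserted, retire the leader of $P$. When another edge is inserted, retire either leader. Let $P_1,\dots,P_g$ be the witnesses in order, let $x_1,\dots,x_g$ be their leaders, and let $x_{g+1}$ be a leader that never retires. If $i<j$, then $x_j$ is still a leader when $x_i$ retires, so $x_j\notin P_i$.

Let $G_t$ join the points at distance at most $t$, and let $\nu(t)$ be its number of components. If $\sep(P_i)>t$, then $P_i$ is a union of components of $G_t$. Hence $x_{g+1}$ and the points $x_i$ with $\sep(P_i)>t$ lie in distinct components. Therefore
\[\sum_i\sep(P_i)\le\int_0^\infty(\nu(t)-1)\,dt=W.\qedhere\]
\end{proof}

The first part of the next lemma is a weak form of min-wise independence \cite{BCFM00,Ind01}.

\begin{lemma}\label{lem:hash}
Let $h$ be uniform in $\cH$, and let $A$ be a set of identifiers with $k\le|A|\le2k$.
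\begin{enumerate}
\item For nonempty $A'\subseteq A$, the $h$-minimal element of $A$ lies in $A'$ with probability $O(|A'|/k)$.
\item $\Pr[\min_A h\ge p/\sqrt k]=O(1/\sqrt k)$.
\item For $a\ne b$, the value $h(a)$ is uniform and $\Pr[h(a)<p/2\le h(b)]\ge1/5$.
\end{enumerate}
\end{lemma}

\begin{proof}
On any set of at most $2k$ identifiers, $a\mapsto\chi_a(z)$ is injective except with probability $O(k^2/p)\le1/k$. Fix a $z$ for which it is injective. The hash values on the set are then uniform and $5$-wise independent. This gives the third claim, since a single value is uniform for every $z$. The second claim follows by Chebyshev's inequality.

For the first, condition also on $h(a)=y$. The number of other elements with value below $y$ has mean $\mu=(|A|-1)y/p$ and fourth central moment at most $\mu+3\mu^2$. So it is zero with probability at most $\min\{1,4/\mu^2\}$. The average of this bound over $y$ is $O(1/k)$. Now sum over $a\in A'$ and add the exceptional probability $1/k$.
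\end{proof}

\subsection{Parts 1 and 2 of the Algorithm}

\begin{lemma}\label{lem:potential}
Suppose a phase starts with the forest $F_0$ and a $c$-valid pair. Then at least half of the functions in $\cH$ are good. The edges added in Parts 1 and 2 are $c$-greedy in a suitable order, and $O(N/k)$ cores are marked. Afterwards, the components without a marked core have total radius $O(w(F_0)+cW)$.
\end{lemma}

\begin{proof}
\emph{The edges.} Insert the edges of Part 1 in Kruskal's order. An edge inside the core $K$ is the first edge leaving some current component $K'\subset K$. Its length satisfies $\lambda(K')\le m(K)<r(K)\le r(K')$, so validity gives $\lambda(K')\le c\cdot\sep(K')$.

Insert the edges of Part 2 from the roots downward. When the edge of $P$ is inserted, $P$ is still a component. Since $\lambda(P)\le\ell(P)<r(P)$, this edge is also $c$-greedy.

\emph{The roots.} Each core has at most $k<N$ nodes. By validity and both parts of Lemma~\ref{lem:greedy},
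\[\Lambda\le\sum_Pm(P)+\sum_P\min\{\lambda(P),r(P)\}\le w(F_0)+3cW.\]
A root with $\ell(P)\ge r(P)$ contributes its own radius to $\Lambda$. Suppose instead that the root $P$ came from a cycle $\{P,Q\}$. A Kruskal set remains a component until its first leaving edge is processed, so $P\cup Q$ is a Kruskal set. It is not small, because cores are maximal. If $P$ is unmarked, it follows that
\[r(P)=r(P\cup Q)\le m(P\cup Q)\le\ell(P)+\ell(Q).\]
The right side is the contribution of $P$ and $Q$ to $\Lambda$. The cycles are disjoint, so the unmarked roots have total radius at most $\Lambda$, and at most $N/k$ roots are marked.

\emph{The cuts.} For a non-root $P$, the union of $U(P)$ and $U(f(P))$ has $k+a(P)$ tokens, and their symmetric difference has $2a(P)$. If $P$ is cut, the minimal token of the union lies in the symmetric difference. By Lemma~\ref{lem:hash}, this has probability $O(a(P)/k)$.

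So in expectation $O(N/k)$ cores with $a(P)=1$ are cut. If $a(P)\ge2$, then $a(P)\le2k\ell(P)/r(P)$, and hence $r(P)\Pr[P\text{ is cut}]=O(\ell(P))$. These terms sum to $O(\Lambda)$. By Markov's inequality, at least half of the functions are good when $C_0$ is large.

Finally, every resulting component contains exactly one core that is a root or is cut, and its radius is at most the radius of that core.
\end{proof}

The next lemma identifies what a machine has to see. Call a set $A$ of nodes \emph{short} if its points are spanned by a tree of length less than $\max_{v\in A}r(v)$. For a core $P$, let $P=P_0,P_1,\dots,P_j$ be the cores that contribute tokens to $U(P)$, and put $A(P)=P_0\cup\dots\cup P_{j-1}$. Let $\cA$ consist of the nonempty sets $A(P)$ and the cores with at least two nodes. The family $\cA$ has at most $2N$ members, and it does not depend on $h$.

\begin{lemma}\label{lem:short}
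Every member of $\cA$ is short. For every $h$ and every core $P$, one of $P_0,\dots,P_j$ is a root or is cut.
\end{lemma}

\begin{proof}
A core with at least two nodes is small, and hence short. For $A(P)$, the cores $P_0,\dots,P_{j-1}$ are non-roots with fewer than $k$ tokens in total. Thus $\sum_{i<j}\ell(P_i)/r(P_i)<1$, and so $\sum_{i<j}\ell(P_i)<\max_{i<j}r(P_i)$. Their trees and the pointers between them span $A(P)$, with length at most $\sum_{i<j}\ell(P_i)$. So $A(P)$ is short.

If none of $P_0,\dots,P_j$ is a root or is cut, then $U(P_0)$ and $U(f(P_j))$ have the same minimal token. This is impossible, since these windows are disjoint.
\end{proof}

\subsection{Part 3 of the Algorithm}

\begin{lemma}\label{lem:offline}
If every phase receives a strongly $c$-valid pair, the algorithm ends after $O(1)$ phases with a spanning tree of length at most $(c+\eps)W$.
\end{lemma}

\begin{proof}
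Lemma~\ref{lem:hash} gives $|S|=O(N/\sqrt k)$. By Lemma~\ref{lem:potential}, there are therefore $O(N/\sqrt k)$ settled components at any time. The attachment edges join each unsettled component to a settled one. They create no cycle and leave $O(N/\sqrt k)$ components. So the number of phases is at most some $J=O(1/\eta)$.

In a compression step, the target of a moving component does not move. The new edges therefore form stars, and they are $c$-greedy by condition 1 of Definition~\ref{def:valid}. By Lemma~\ref{lem:hash}, the moving components have total radius at least $\Phi/5$. Each unsettled component after the step contains an unsettled component that did not move and whose radius is at least as large. So the step multiplies $\Phi$ by at most $4/5$.

Thus every edge other than an attachment edge is $c$-greedy. This includes the edges of the final run of Kruskal's algorithm. By Lemma~\ref{lem:greedy}, they have length at most $cW$ over the whole execution.

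We claim that the attachment edges of each phase have length at most $\eps W/J$. By induction, a phase starts with $w(F_0)\le(c+1)W$, so Part 3 starts with $\Phi=O(cW)$. After $O(\log(c/\eps))$ steps we have $\Phi\le\eps W/(cJ)$. The attachment edges have length at most $c\Phi$, which proves the claim.
\end{proof}

\section{Euclidean MST in the MPC Model}\label{sec:mpc}

\subsection{Algorithmic Primitives and Preprocessing}\label{sec:prim}

Sorting and prefix sums on $\poly(n)$ records take $O(1)$ rounds and linear total space, deterministically \cite{Goo99,GSZ11}. The same therefore holds for sums and minima by key, and for sending a value to all records with a given key. We use these operations freely.

We preprocess a Euclidean input with an accuracy parameter $\xi$. By the Johnson--Lindenstrauss lemma \cite{JL84}, a random Gaussian projection to $D=\Theta(\xi^{-2}\log n)$ dimensions preserves all distances within $1\pm\xi$ w.h.p. We will always have $D^2\le s$. To apply the projection, split the data matrix and the random matrix into $D\times D$ blocks, multiply matching blocks locally, and sum the products. This takes $O(1)$ rounds and space $O(nd+nD)$.

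Next, let $\Delta$ be the largest range of a coordinate, which is a lower bound on the MST length. Round the points to a grid of side $\xi\Delta/(n\sqrt D)$. This changes the length of any spanning tree by at most $\xi\Delta$. Keep one copy of each repeated point, and join the other copies to it at the end. After rescaling, all distances lie in $[1,n^2]$. Altogether, preprocessing multiplies the approximation ratio by $1+O(\xi)$.

Finally, we can compare all pairs from two sets $P,Q\subset\R^D$ by \emph{brute force}: split both into groups of $\Theta(s/D)$ points and place each pair of groups on one machine. This takes $O(1)$ rounds and space
\begin{equation}\label{eq:brute}
O\big(D(|P|+|Q|)+D^2|P||Q|/s\big).
\end{equation}

\subsection{Implementation of the Phases}\label{sec:impl}

A \emph{bag} is a set of at most $k$ nodes that is stored on one machine.

\begin{lemma}\label{lem:impl}
Suppose that we are given a $c$-valid pair and a collection of bags such that every member of $\cA$ is contained in a bag. Let
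\[\Sigma=n+|E(H)|+\sum_{\text{bags }B}\ \sum_{v\in B}\big(1+\min\{k,\deg_H v\}\big).\]
Then Parts 1 and 2 can be run in $O(1)$ rounds, either deterministically in space $k^{O(1)}\Sigma$, or w.h.p.\ in space $O(\Sigma\log n)$.
\end{lemma}

\begin{proof}
Each node sends to its bags its radius, its tree length, and its first $k$ edges in $H$ (all of them if there are fewer). A bag receives $O(k^2)$ words. A node has at most $k-1$ neighbors in a bag, so the bag knows the first edge leaving each of its subsets.

The Kruskal sets are generated from the singletons by uniting two disjoint Kruskal sets with the same first leaving edge. Hence a bag can find all Kruskal sets contained in it, with their trees. To each member it reports the size and least identifier of the largest small Kruskal set that it found containing that member. The largest report to a node identifies its core. A node with no report is a core by itself. For each core with at least two nodes, one bag containing it outputs its edges.

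The values $\ell(P)$, $f(P)$, $a(P)$ and $\Lambda$, and the roots, are found by aggregation. Send each node's core, that core's parent, and the token counts of both to the bags of the node. If $A(P)$ is empty, then $U(P)$ consists of the tokens of $P$. Otherwise a bag containing $A(P)$ obtains $U(P)$ by following pointers. For a given $h$, it reports only the minimal token. We then find the cuts and test whether $h$ is good.

Run this test in parallel for all $h\in\cH$, or for $O(\log n)$ random ones, and keep a good one. Send the cuts to the bags. By Lemma~\ref{lem:short}, a bag containing $A(P)$ can name the first root or cut core on the path from $P$: it is either in $A(P)$ or equal to $P_j$. This identifies the new component of $P$.
\end{proof}

To build strongly valid pairs we use the superimposed codes of Kautz and Singleton \cite{KS64}.

\begin{lemma}\label{lem:lists}
Let the points of $Y\subseteq X$ have colors in $\{0,\dots,n-1\}$. With $p^2$ parallel calls to a $c$-nearest neighbor routine, we can give each $x\in Y$ a list of at most $p^2$ points of $Y$ with the following property. For every set $I$ of at most $k$ colors and every $y\in Y$ with color outside $I$, the list contains a point $y'$ with color outside $I$ and $\dist(x,y')\le c\cdot\dist(x,y)$.
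\end{lemma}

\begin{proof}
For $z,b\in\F_p$, call the routine on the set $Y_{z,b}$ of points whose color $a$ satisfies $\chi_a(z)=b$, if this set is nonempty. List all the answers for $x$. The polynomial of the color of $y$ agrees with a polynomial of a color in $I$ at only $O(k)<p$ places. So some $Y_{z,b}$ contains $y$ and has no color from $I$. Take $y'$ to be the answer for that set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
In each phase we apply Lemma~\ref{lem:lists} twice. First, color every point by its node. Join every point to the points on its list, and keep the first edge between each pair of distinct nodes. This is $H$. Taking $I=P$ and a closest pair across the boundary of $P$ shows condition 1 of Definition~\ref{def:valid}. We build $H$ in the same way when $N\le k$, and then it fits on one machine.

Second, let $Y$ be the set of representatives, with distinct colors. Since $N>k$, the list of $v$ contains at least $k+1$ distinct points. Taking $I=\emptyset$ shows that it contains $v$ itself. Let $B(v)$ consist of its $k$ nearest entries, and let $c\cdot r(v)$ be the distance to the next entry. Taking $I=B(v)$ shows that every representative outside $B(v)$ is at distance at least $r(v)$. So the pair is strongly $c$-valid.

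Use the sets $B(v)$ as bags. If $A$ is short and $v\in A$ has the largest radius, the triangle inequality gives $A\subseteq B(v)$. So Lemma~\ref{lem:impl} applies. Each step of Part 3 consists of $O(1)$ aggregations for every $h\in\cH$, and makes no further call to the routine. A phase therefore takes $O(R+\log(c/\eps))$ rounds and space $k^{O(1)}M$. This is $O(n^\gamma M)$ for small $\eta$, and Lemma~\ref{lem:offline} gives the ratio and the number of phases.

If all distances are given, let the list of $x$ contain the nearest point from each of the $k+1$ colors nearest to $x$, or from all colors if there are fewer. These lists have the property in Lemma~\ref{lem:lists} with $c=1$, and sorting finds them in space $O(n^2)$. Everything else uses space $nk^{O(1)}=O(n^2)$.
\end{proof}

\subsection{Euclidean Nearest Neighbors in Constant Rounds}\label{sec:ann}

\begin{lemma}\label{lem:ann}
Let $c>1$ be a constant. Let $X\subset\R^{O(\log n)}$ have all distances in $[1,n^2]$. There is a $c$-nearest neighbor routine for $X$ that succeeds w.h.p.\ and uses $O(1)$ rounds and total space $O(n^{1+(1-\delta)/(2c^2-1)+\gamma})$.
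\end{lemma}

\begin{proof}
Fix constants $1<c_0<c_1<c$. Queries in $Y$ answer themselves. For the others, we try $O(\log n)$ distance thresholds with ratio $c/c_1$ in parallel and keep the closest answer. So rescale a threshold to $1$, and call a pair \emph{near} if its distance is at most $1$ and \emph{far} if its distance exceeds $c_1$. For each query that is near some point of $Y$, it suffices to find a point of $Y$ that is not far from it.

Let $\tau\in(0,1/2)$ and $\zeta>0$ be small constants, chosen at the end, and put
\[\alpha=1-\frac1{c_0^2},\qquad \rho=\frac{1-\alpha}{1+\alpha}=\frac1{2c_0^2-1},\qquad u=\frac{1-\tau}{1+\tau},\qquad Z=\lceil n^\zeta\rceil.\]

\emph{Instances.} An instance consists of data points $P\subseteq Y$, queries $Q\subseteq X$, a unit vector for each of them, and numbers $0\le a<b\le1-\tau$. Inner products below refer to these vectors. For $x\in Q$ and $y\in P$ we require
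\[1-\ip xy\le a\ \text{ if the pair is near},\qquad 1-\ip xy\ge b\ \text{ if the pair is far}.\]
The instance is \emph{final} if $b=1-\tau$. Points also keep their original coordinates.

The first instance is $(Y,X)$, with random Fourier features \cite{RR07} as its vectors (compare \cite{Chr17}). Draw $m=\lceil\log^3n\rceil$ vectors $g_i\sim N(0,2\theta I)$, and map $x$ to $m^{-1/2}(\cos(g_i\cdot x),\sin(g_i\cdot x))_{i\le m}$. By Hoeffding's inequality, w.h.p.\ every pair at distance $t$ gets inner product $e^{-\theta t^2}\pm o(1)$. We may thus take $a=1-e^{-\theta}+o(1)$ and $b=1-e^{-\theta c_1^2}-o(1)$. Choose the constant $\theta>0$ small enough. Then $b<1/2$, the gap $b-a$ is at least a positive constant, and $a/(b-a)$ is below $1/(c_0^2-1)$ by a positive constant.

\emph{Recentering.} Consider a non-final instance and a unit vector $e$ with $\ip ye\ge\tau$ for all its data points $y$. Write each vector as $x=e\cos\psi+x'\sin\psi$, where $x'\perp e$ is a unit vector. Round $\psi$ to the midpoint of one of $\lceil\log n\rceil$ equal subintervals of $[0,\pi]$. This changes inner products by at most some $\omega=O(1/\log n)$.

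Create a child for each rounded data angle $\psi_1$ and rounded query angle $\psi_2$, using the vectors $x'$. After rounding, the pairs of this child satisfy
\[1-\ip xy=\Delta+\mu\,(1-\ip{x'}{y'}),\qquad\text{where }\Delta=1-\cos(\psi_1-\psi_2),\quad\mu=\sin\psi_1\sin\psi_2.\]
Here $\Delta\ge0$ and $0<\mu\le1-\tau^2/3$. The child gets the thresholds
\[a'=(a+\omega-\Delta)/\mu,\qquad b'=(b-\omega-\Delta)/\mu.\]
If $a'<0$, the child has no near pair and is discarded. If $b'\ge1-\tau$, put $\nu=(1-\tau)/b'$ and replace each $x'$ by $\sqrt\nu\,x'+\sqrt{1-\nu}\,e$. This multiplies every $1-\ip{x'}{y'}$ by $\nu$. We scale both thresholds by $\nu$, and the child is final.

Before this last scaling we have $b'-a'\ge(1+\tau^2/4)(b-a)$. Since gaps are below $1$, any chain of instances contains at most $J_0$ recenterings, where the constant $J_0$ \emph{does not depend on $\zeta$}. Also
\[\frac{a'}{b'-a'}\le\frac{a+\omega}{b-a-2\omega}=\frac a{b-a}+o(1).\]
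So $a/(b-a)\le1/(c_0^2-1)$ in every instance, that is, $a\le b/c_0^2$. In particular, near pairs always have inner product at least $\alpha$.

\emph{Filters.} Let $t=\sqrt{2\ln Z}$. A filter is a standard Gaussian vector $g$, and it accepts $x$ if $\ip gx\ge t$. It accepts a given vector with probability at most $1/Z$. If $\ip xy\le\tau$, it accepts both with probability at most
\[\Pr[\ip g{x+y}\ge2t]\le e^{-t^2/(1+\tau)}=Z^{-1-u}.\]
The events $\ip g{x+y}\ge2t+2$ and $|\ip g{x-y}|\le2$ are independent, and together they imply that both vectors are accepted. If $\ip xy\ge\alpha$, they hold together with probability at least $e^{-t^2/(1+\alpha)-O(t)}=Z^{-1-\rho-o(1)}$. Hence, among $K=Z^{1+\rho+o(1)}$ independent filters, w.h.p.\ one accepts both points of a given near pair.

\emph{The recursion.} Instances with $P$ or $Q$ empty are dropped. Any other instance is processed as follows.
\begin{enumerate}
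\item If it is final, sample $Z$ data points with replacement. Answer and remove every query that is not far from some sampled point.
\item If it is not final, sample $Z$ query vectors $e$ with replacement. Assign each data point $y$ to the first $e$ with $\ip ye\ge\tau$, if there is one. For each $e$, recenter the instance formed by $Q$ and the points assigned to $e$. Remove the assigned points from $P$.
\item Draw $K$ filters. Each creates a child from the remaining data points and queries that it accepts, with unchanged vectors and thresholds.
\end{enumerate}
An instance that results from $q=\lceil(1-\delta)/(\zeta u)\rceil$ filtering steps is instead solved by brute force. The depth is at most $q+J_0=O(1)$. For a near pair in an instance, either its query is answered, or w.h.p.\ the pair stays together in some child. Following one branch for each near pair proves correctness.

\emph{Space.} After steps 1 and 2, the expected number of remaining pairs with inner product above $\tau$ is at most $|P||Q|/Z$. Indeed, in a non-final instance, a data point that has such an inner product with a fraction $\phi$ of the queries remains with probability at most $(1-\phi)^Z$, and $\phi(1-\phi)^Z\le1/Z$. In a final instance such pairs are not far, and the same argument applies to each query.

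We track the number of points $|P|+|Q|$ and the number of pairs $|P||Q|$. Summed over the filter children, their expectations are multiplied by at most $Z^{\rho+o(1)}$ and
\[K\big(Z^{-1-u}+Z^{-2}\big)=Z^{\rho-u+o(1)},\]
respectively. Summed over the recentered children, the number of points is multiplied by at most $Z^{1+o(1)}$, and the number of pairs does not grow.

There are $O(1)$ possible sequences of the two kinds of step. So the expected number of points in all instances is at most $nZ^{q\rho+J_0+o(1)}$. The expected number of pairs in the brute-force instances is at most
\[n^2Z^{q(\rho-u)+o(1)}\le s\cdot nZ^{q\rho+o(1)}.\]
The samples and filters of an instance take at most $Z^3$ words, which fit on a machine for small $\zeta$. We can afford to send them to every point of the instance, so each level takes $O(1)$ rounds. By \eqref{eq:brute}, the expected total space is at most
\[nZ^{q\rho+J_0+3+o(1)}\le n^{1+(1-\delta)\rho/u+\zeta(J_0+4)+o(1)}.\]
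Choose $c_0$ close to $c$, then $\tau$ small, and then $\zeta$ small, so that this is within the claimed bound. Finally, run $O(\log n)$ independent copies, and stop any copy that is about to exceed twice this bound. By Markov's inequality, some copy finishes w.h.p.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first part, take a constant $c'\in(1,c)$ close to $c$. Preprocess with a small constant $\xi$. Apply Theorem~\ref{thm:reduction} with a small constant $\eps$ to the $c'$-nearest neighbor routine of Lemma~\ref{lem:ann}, using $\gamma/3$ in both. The ratio is $(1+O(\xi))(c'+\eps)\le c$, and the space bound follows by continuity in $c'$.

For the second part, preprocess with $\xi=\Theta(\eps)$. By \eqref{eq:brute}, brute force is a $1$-nearest neighbor routine with space $O(n^{2-\delta}D^2)$. For small $\beta$ we have $D^2\le\min\{s,n^{\gamma/2}\}$. Apply Theorem~\ref{thm:reduction} with $\gamma/2$ and $\eps/2$.
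\end{proof}

\begin{remark}\label{rem:lb}
Assume the \textsc{1-Cycle vs.\ 2-Cycle} conjecture. Azarmehr et al.\ \cite[Theorem 2 and Section 2.2]{ABJ25} show that for $1/n\le\eps\le1$, a $(1+\eps)$-approximate MST requires $\Omega(\log(1/\eps))$ rounds with local space $n^{1-\Omega(1)}$ and polynomial total space. This holds already for $(1,2)$-metrics whose unit edges form disjoint cycles. In the spirit of \cite{YV18}, map each vertex of such a metric to the indicator vector of its two unit edges. A tree with $j$ non-unit edges has length $n-1+j$ in the metric, and length $\sqrt2\,(n-1+(\sqrt2-1)j)$ in $\R^n$. A Euclidean $(1+\eps)$-approximation is therefore a $(1+3\eps)$-approximation in the metric, so the lower bound holds for Euclidean inputs.
\end{remark}

\subsection{Near-Linear Total Space}\label{sec:linear}

We now construct bags that are shared by their members. The hash function below applies correlated sampling \cite{KT02} to Gaussians. As in \cite{AI06}, we work in low-dimensional blocks to keep its description small.

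\begin{lemma}\label{lem:treehash}
Let $X\subset\R^D$, where $D=\Theta(\log n)$ with a large enough constant, and let $0<\ell\le\sqrt D$. There is a random partition of $X$ into buckets with the following properties.
\begin{enumerate}
\item W.h.p., every bucket has diameter at most $4\sqrt D$, and each point can compute its bucket from $O(n^{\delta/2})$ shared random words.
\item A set $A\subseteq X$ that is spanned by a tree of length at most $\ell$ lies in a single bucket with probability at least $e^{-2\ell^2}/\polylog n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Impose a randomly shifted grid of side $\Gamma=2D$, and let $\bar x\in[0,\Gamma)^D$ be the position of $x$ in its cell. Split the coordinates into $q=O(\log\log n)$ blocks, so that the dimension $b$ of each satisfies $(1+\Gamma)^b\le n^{\delta/4}$.

In each block, let $\varphi$ be the standard Gaussian density. The region under the graph of $z\mapsto\max_{y\in[0,\Gamma]^b}\varphi(z-y)$ has volume $(1+\Gamma/\sqrt{2\pi})^b\le n^{\delta/4}$. Draw independent uniform points $(z_i,u_i)$ from this region. The point $x$ selects the first $i$ with $u_i\le\varphi(z_i-\bar x)$, where $\bar x$ is restricted to the block. Its bucket is given by its cell and its $q$ selected indices. W.h.p.\ no selected index exceeds $n^{\delta/3}$, which bounds the shared randomness.

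The concatenation of the vectors selected by $x$ is distributed as $N(\bar x,I)$. So it is within $2\sqrt D$ of $\bar x$, except with probability $e^{-D/2}$. Points in the same bucket share this vector and their cell, which gives the diameter bound.

The grid cuts the tree of $A$ with probability at most $\ell\sqrt D/\Gamma\le1/2$. Suppose it does not. Fix a block in which the projected tree has length $\ell_j$, and translate the projection of $A$ so that it contains $0$. All its points select the same index exactly when the first sample accepted by any of them is accepted by all. For a standard Gaussian vector $g$, this has probability
\[\frac{\int\min_{y\in A}\varphi(z-y)\,dz}{\int\max_{y\in A}\varphi(z-y)\,dz}
=\frac{\E\exp\min_{y\in A}\big(\ip gy-\|y\|^2/2\big)}{\E\exp\max_{y\in A}\big(\ip gy-\|y\|^2/2\big)}.\]
Let $V=\sum_e|\ip ge|$, summed over the edge vectors of the projected tree. For $y\in A$ we have $|\ip gy|\le V$ and $\|y\|\le\ell_j$. Since $\E V\le\ell_j$, Jensen's inequality shows that the numerator is at least $e^{-\ell_j-\ell_j^2/2}$. Moreover, $V$ is a convex combination of variables distributed as $\ell_j|N(0,1)|$. By convexity, the denominator is at most $\E e^V\le2e^{\ell_j^2/2}$.

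Using $\ell_j\le\ell_j^2+1/4$, we see that the ratio is at least $e^{-2\ell_j^2}/3$. The triangle inequality in $\R^q$ gives $\sum_j\ell_j^2\le\ell^2$. The blocks are independent, so $A$ lies in one bucket with probability at least $3^{-q}e^{-2\ell^2}/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Preprocess with a small constant $\xi$. We may assume $|X|>k$, since otherwise one machine solves the problem. We run Parts 1 and 2 once, with the points as nodes, and then apply Theorem~\ref{thm:main} to a much smaller set.

Use Lemma~\ref{lem:treehash} with $\ell=\sqrt{\ln n}/(2c)$. After rescaling, a partition at \emph{scale} $t$ has buckets of diameter at most $\kappa t$, where $\kappa=4\sqrt D/\ell=O(c)$. It captures a given tree of length at most $t$ with probability at least $p_0=n^{-1/(2c^2)}/\polylog n$. The scales are the powers of two in $[1/n,2n^3]$. A \emph{batch} consists of $\Theta(p_0^{-1}\log n)$ independent partitions at each scale. It has $L=n^{1/(2c^2)}\polylog n$ partitions in total, and each is evaluated on its own copy of $X$. We use three independent batches. A bucket is \emph{crowded} if it has more than $k$ points.

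\emph{Radii.} Let $2r(x)$ be the least scale at which $x$ lies in a crowded bucket of the first batch. W.h.p.\ the buckets at the smallest scale are singletons, and some bucket at the largest scale is all of $X$. So $r(x)$ is well defined and is itself a scale.

Choose each point as a landmark independently with probability $\Theta(\log n)/k$. W.h.p.\ there are $O(n\log n/k)$ landmarks, and every crowded bucket of the first batch contains one. Thus each $x$ learns a landmark within distance $2\kappa r(x)$.

Suppose that a partition at scale $t$ puts $x$ in a crowded bucket with probability above $p_0/2$. Then w.h.p.\ this happens in the first batch, and so $r(x)<t$. Hence, w.h.p., for every $x$ a fresh partition at scale $r(x)$ puts $x$ in a crowded bucket with probability at most $p_0/2$. Fix a first batch with this property.

Let $A$ be a short set, and let $x\in A$ have the largest radius. A fresh partition at scale $r(x)$ puts $A$ inside one uncrowded bucket with probability at least $p_0/2$. Consequently,
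\begin{equation}\label{eq:cover}
\text{any fixed short set lies, w.h.p., in an uncrowded bucket of a fresh batch.}
\end{equation}

\emph{The graph.} Let $H$ be the union of the exact MSTs of the uncrowded buckets of the second batch, computed with our fixed order on pairs. It has at most $nL$ edges. By \eqref{eq:cover}, w.h.p.\ every short pair lies in such a bucket. If $\sep(P)<r(P)$, then the first pair leaving $P$ is short. By the cut property, it belongs to the MST of any bucket that contains it, so $\lambda(P)=\sep(P)$. Thus $(H,r)$ is $1$-valid.

\emph{The bags.} Use the uncrowded buckets of the third batch as bags. The family $\cA$ is independent of this batch. By Lemma~\ref{lem:short} and \eqref{eq:cover}, w.h.p.\ each of its members lies in a bag. Each point is in at most $L$ bags, so $\Sigma=O(nL^2)$. The randomized version of Lemma~\ref{lem:impl} therefore takes $O(1)$ rounds and space $n^{1+1/c^2}\polylog n$.

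\emph{Completing the tree.} By Lemmas~\ref{lem:greedy} and~\ref{lem:potential}, the forest now has length at most $W$, and its components without a marked core have total radius $O(W)$. In each component with neither a marked core nor a landmark, join a point of least radius to the landmark it learned. These edges form stars of total length $O(\kappa W)$. At most $O(n\log n/k)\le n^{1-\eta/2}$ components remain.

Let $X'$ contain one point from each component. Shortcutting a tour gives $\MST(X')\le2W$. Apply the first part of Theorem~\ref{thm:main} to $X'$, with $n^{1-\eta/2}$ in place of $n$ and a constant ratio $c'$ such that $1/(2c'^2-1)\le\eta/2$. This takes $O(1)$ rounds and space $O(n)$, and gives a tree of length $O(W)$. Its union with the forest is a spanning tree of length $O(cW)$.
\end{proof}

\section{Euler Tour of the Approximate MST in MPC}\label{sec:tsp}

An Euler tour of a tree is a closed walk that uses each edge once in each direction. We store it as a numbered sequence of directed edges, and we maintain one for every component of $F$. The following step is a variant of the Euler tour join of \cite{JMNZ24}.

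A \emph{hooking} is a rooted forest on the current components. Each non-root $P$ has an edge $(u_P,v_P)$, with $u_P\in P$ and $v_P$ in the parent of $P$. A \emph{presentation} of a hooking is a collection of sets of components, each stored on one machine with its parent pointers. Every non-root $P$ must be assigned to one set that contains all non-roots on the path from $P$ to its root.

\begin{lemma}\label{lem:tour}
Given Euler tours of the components and a hooking with a presentation of size $\Sigma$, we can compute Euler tours of the merged trees in $O(1)$ rounds and space $O(n+\Sigma)$.
\end{lemma}

\begin{proof}
Suppose that each non-root holds a number. The sum along the path from $P$ to its root can be computed in the set assigned to $P$. Subtree sums can be computed as well. For each member $Q$, a set adds the numbers of those components assigned to it whose paths contain $Q$, and we then aggregate by $Q$. In this way we find the number $n_P$ of points in the subtree of each non-root $P$.

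Rotate the tour of each non-root $P$ so that it starts at $u_P$. In the tour of its parent, reserve a block of $2n_P$ positions at the first visit to $v_P$. Blocks at the same point are placed consecutively. The block of $P$ will hold $(v_P,u_P)$, then the tour of $P$ with the blocks of its children inserted, and then $(u_P,v_P)$. By induction from the leaves, this describes an Euler tour of each merged tree.

Sorting and prefix sums give the offset of every edge and every block within the block, or root tour, that directly contains it. A sum along the path to the root converts these offsets into final positions.
\end{proof}

\begin{corollary}\label{cor:tsp}
Within the same bounds on rounds and space, the algorithms of Theorems~\ref{thm:main}, \ref{thm:linear} and~\ref{thm:reduction} can output an Euler tour of their tree, and a TSP tour with twice their approximation ratio.
\end{corollary}

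\begin{proof}
Every merge in Section~\ref{sec:offline} is a hooking with a presentation. In Part 1 and in the final run of Kruskal's algorithm, one machine holds the whole tree on the nodes being merged. In Part 2, Lemma~\ref{lem:short} lets us assign $P$ to a bag containing $A(P)$. Compression steps and attachments, including those in Theorem~\ref{thm:linear}, form stars, for which singleton sets suffice. So Lemma~\ref{lem:tour} maintains the tours.

In the last step of Theorem~\ref{thm:linear}, and when repeated points are restored, we have a tree on one representative of each component. Rotate the tour of each component to start at its representative. Then insert it, by sorting, at the first visit to that representative in the tour of this tree.

Finally, list the points in order of first appearance. By the triangle inequality, the resulting cycle is at most twice as long as the tree, and every TSP tour has length at least $W$.
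\end{proof}

\end{document}
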